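\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the multichromatic number of Kneser graphs:\\ Stahl's conjecture for $k=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1976, Stahl conjectured that the $m$-th multichromatic number of the Kneser
graph $KG(n,k)$ equals $qn-2r$, where $m=qk-r$ and $0\leq r\leq k-1$. The case
$m=1$ is the Lov\'{a}sz-Kneser theorem. Stahl (1998) settled the cases $k=2$ and
$k=3$. For $k=4$, the conjecture was known for $n\leq 10$, and van den Heuvel and
Xu (2024) singled out $KG(11,4)$ as the first open case.

We prove Stahl's conjecture for $k=4$ and all $n$ and $m$. This determines every
Kneser graph to which $KG(n,4)$ has a homomorphism. The proof uses no computer
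search. Its main tool holds for every $k$: we extend Chen's Alternative Kneser
Coloring Theorem (2011) from optimal colorings to colorings with any number of
colors smaller than $n$. The conjecture remains open for $k\geq 5$.
\end{abstract}

\section{\textbf{Introduction}}

We write $[n]=\{1,\ldots ,n\}$, and $\binom{V}{k}$ is the family of $k$-subsets
of a set $V$. For $n\geq 2k$, the \textit{Kneser graph} $KG(n,k)$ has vertex set
$\binom{[n]}{k}$, and its edges are the disjoint pairs. Its independent sets are
therefore the \textit{intersecting} families. An $m$\textit{-fold coloring} of a
graph $G$ gives each vertex a set of $m$ colors, with disjoint sets on adjacent
vertices. The least number of colors in such a coloring is the $m$\textit{-th
multichromatic number} $\chi _{m}(G)$. Thus $\chi _{1}$ is the chromatic number
$\chi $, and for $N\geq 2m$ we have $\chi _{m}(G)\leq N$ exactly when $G$ has a
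homomorphism to $KG(N,m)$.

Lov\'{a}sz \cite{Lovasz} proved that $\chi (KG(n,k))=n-2k+2$. One line of later
work asks how many colors subgraphs of $KG(n,k)$ need, and which multicolored
subgraphs their colorings must contain. For instance, Chen \cite{Chen17} showed
that the almost $s$-stable Kneser graph has chromatic number $n-s(k-1)$, and
found multicolored complete bipartite subgraphs in all its colorings. Another
line asks for the homomorphisms between Kneser graphs. Here the central problem
is older than Lov\'{a}sz's theorem and contains it.

\begin{conjecture}[Stahl \cite{Stahl76}]
\label{c1}Let $n\geq 2k$, $q\geq 1$ and $0\leq r\leq k-1$. Then
$\chi _{qk-r}(KG(n,k))=qn-2r$.
\end{conjecture}

Stahl \cite{Stahl76} proved the upper bound, together with a monotonicity
property. Short proofs are given in \cite[Section 2]{HX}.

\begin{lemma}[Stahl]
\label{l1}With $n,k,q,r$ as above, $\chi _{qk-r}(KG(n,k))\leq qn-2r$. Moreover,
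$\chi _{m+1}(G)\geq \chi _{m}(G)+2$ for all $m\geq 1$ and every graph $G$ with an
edge.
\end{lemma}

Lemma \ref{l1} and Lov\'{a}sz's theorem give Conjecture \ref{c1} for $q=1$. Stahl
proved it for $r=0$ and for $n\leq 2k+1$ in \cite{Stahl76}, and for $k\leq 3$ in
\cite{Stahl98}. Kincses, Makay, Mar\'{o}ti, Oszt\'{e}nyi and Z\'{a}dori
\cite{KMMOZ} settled the graph $KG(10,4)$. Van den Heuvel and Xu \cite{HX},
improving a result of Oszt\'{e}nyi, proved the conjecture when $r(n-2k)\leq k$.
They also reduced each fixed $k$ to finitely many cases. For $k=4$ the remaining
cases have $11\leq n\leq 39$. The first of them asks whether
$\chi _{45}(KG(11,4))=126$, and their lower bound for this number is $124$. In
this paper we settle the case $k=4$ completely.

It is convenient to allow weights. For $w:[n]\longrightarrow \mathbb{Z}$ and
$A\subseteq \lbrack n]$, put $w(A)=\sum_{j\in A}w(j)$. A $w$\textit{-coloring} of
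$KG(n,k)$ with $N$ colors is a list $\mathcal{F}_{1},\ldots ,\mathcal{F}_{N}$ of
intersecting subfamilies of $\binom{[n]}{k}$ such that every $k$-set $A$ lies in
at least $w(A)-k+1$ of them. These families are the \textit{color classes}; they
may be empty or repeated. We write $F(A)=\{c\in \lbrack N]:A\in \mathcal{F}_{c}\}$
for the set of colors of $A$.

\begin{conjecture}
\label{c2}For $n\geq 2k$ and $w:[n]\longrightarrow \mathbb{Z}$, every
$w$-coloring of $KG(n,k)$ has at least $w([n])-2k+2$ colors.
\end{conjecture}

\begin{lemma}
\label{l2}For fixed $n$ and $k$, Conjectures \ref{c1} and \ref{c2} are
equivalent.
\end{lemma}

\begin{proof}
Conjecture \ref{c2} for the constant weight $q$ says that
$\chi _{qk-k+1}(KG(n,k))\geq qn-2k+2$. By Lemma \ref{l1}, this gives Conjecture
\ref{c1} for all $r$.

Conversely, take a $w$-coloring with $N$ colors and an integer $q\geq 1$ with
$q\geq w(j)$ for all $j$. For each $j$, add $q-w(j)$ copies of the family of all
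$k$-sets containing $j$. Every $k$-set now has at least $qk-k+1$ colors.
Conjecture \ref{c1} gives $N+qn-w([n])\geq qn-2k+2$.
\end{proof}

Our starting point is the following theorem of Chen \cite{Chen11}, which he used
to determine the circular chromatic number of Kneser graphs. A shorter proof is
due to Chang, Liu and Zhu \cite{CLZ}.

\begin{theorem}[Alternative Kneser Coloring Theorem]
\label{t1}Let $n\geq 2k$, and let $KG(n,k)$ be properly colored with $n-2k+2$
colors. Then there are disjoint $(k-1)$-sets $T,T^{\prime }$ such that
$T\cup \{u\}$ and $T^{\prime }\cup \{u\}$ have the same color for each
$u\notin T\cup T^{\prime }$, and these $n-2k+2$ colors are distinct.
\end{theorem}

A counterexample to Conjecture \ref{c2} may have more than $n-2k+2$ colors, so
Theorem \ref{t1} does not apply to it. We need a version for colorings that are
not optimal.

\section{Main results}

We first extend Theorem \ref{t1} to colorings with fewer than $n$ colors. Next,
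for every $k$, we deduce Conjecture \ref{c2} for positive weights of total at
most $n+2$, in a form that does not count color classes with a single member.
Finally, we show that a minimal counterexample with $k=4$ can be brought into
this form. Only the last step is restricted to $k=4$.

\subsection{An alternative coloring theorem for fewer than $n$ colors}

All chain complexes below are cellular, augmented, and over $\mathbb{F}_{2}$. The
antipodal map acts on them by an involution $\nu $. We use a chain-level form of
the Borsuk-Ulam theorem. Arguments of this kind appear in Ziegler's work on
Kneser colorings \cite{Ziegler}. The formulation and proof below follow Wu and
Yang \cite[Lemma 3.1]{WY}, and we borrow their idea of building a chain map
directly, without a continuous map behind it.

\begin{lemma}
\label{l3}Let $R$ and $R^{\prime }$ be centrally symmetric polytopes of
dimensions $n$ and $N$, where $N<n$. There is no augmentation-preserving chain
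map $f:C_{\ast }(\partial R)\longrightarrow C_{\ast }(\partial R^{\prime })$ that
commutes with $\nu $.
\end{lemma}

\begin{proof}
Let $x_{0}$ be a vertex of $R$. Since $\partial R$ is an $(n-1)$-sphere and
$(1+\nu )^{2}=0$, there are chains $x_{i}$ with
$\partial x_{i}=(1+\nu )x_{i-1}$ for $1\leq i\leq N$. Put $y_{i}=f(x_{i})$. Then
$y_{N}=0$, because $\partial R^{\prime }$ has dimension $N-1$.

Starting from $z_{N+1}=z_{N}=0$, we find chains $z_{i}$ with
$y_{i}=\partial z_{i+1}+(1+\nu )z_{i}$ for $i=N,\ldots ,0$. If this holds for
$i+1$, then
\begin{equation*}
(1+\nu )(y_{i}+\partial z_{i+1})=\partial \bigl(y_{i+1}+(1+\nu )z_{i+1}\bigr)
=\partial \partial z_{i+2}=0.
\end{equation*}
The involution fixes no cell, so the kernel of $1+\nu $ equals its image, and
$z_{i}$ exists. Now $y_{0}=\partial z_{1}+(1+\nu )z_{0}$ has augmentation $0$,
whereas $x_{0}$ has augmentation $1$.
\end{proof}

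Given color classes $\mathcal{F}_{1},\ldots ,\mathcal{F}_{N}$ and disjoint sets
$T,T^{\prime }\subseteq \lbrack n]$, define
\begin{equation*}
C(T,T^{\prime })=\bigcup \left\{ F(A):A\in \tbinom{[n]}{k},\ T\subseteq A,\
A\cap T^{\prime }=\emptyset \right\} .
\end{equation*}

\begin{theorem}
\label{t2}Let $n\geq 2k$ and $N<n$, and let
$\mathcal{F}_{1},\ldots ,\mathcal{F}_{N}$ be intersecting families whose union is
$\binom{[n]}{k}$. Then there are disjoint sets
$T,T^{\prime }\subseteq \lbrack n]$, each of size at most $k-1$ and not both
empty, such that
\begin{equation*}
C(T,T^{\prime })=C(T^{\prime },T)\qquad \text{and}\qquad
|C(T,T^{\prime })|=n-|T|-|T^{\prime }|.
\end{equation*}
\end{theorem}

\begin{proof}
Consider the polytopes
\begin{equation*}
\Delta =\Bigl\{z\in \lbrack 0,1]^{n}:\sum_{j}z_{j}\leq k\Bigr\},\qquad
R=\{z-z^{\prime }:z,z^{\prime }\in \Delta \}.
\end{equation*}
The vertices of $\Delta $ are the indicator vectors $\mathbf{1}_{A}$ with
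$|A|\leq k$. The polytope $R$ is $n$-dimensional and centrally symmetric. For a
nonempty proper face $G$ of $R$, put
\begin{align*}
G_{+}& =\{z\in \Delta :z-z^{\prime }\in G\text{ for some }z^{\prime }\in \Delta \}, \\
P(G)& =\bigcup \left\{ F(A):A\in \tbinom{[n]}{k},\ \mathbf{1}_{A}\in G_{+}\right\} .
\end{align*}
If $G\subseteq G^{\prime }$, then $P(G)\subseteq P(G^{\prime })$.

Choose $x\neq 0$ such that $G$ is the set of maximizers of
$\langle x,\cdot \rangle $ on $R$. Let $\Delta ^{x}$ denote the set of maximizers
of $\langle x,\cdot \rangle $ on $\Delta $. Then $G=\Delta ^{x}-\Delta ^{-x}$, and
we have $G_{+}=\Delta ^{x}$ and $(-G)_{+}=\Delta ^{-x}$. Let $T$, $T^{\prime }$
and $U$ be the sets of positive, negative and zero coordinates of $x$.

\textbf{Case I.} $|T|\geq k$ or $|T^{\prime }|\geq k$. By symmetry, assume
$|T|\geq k$. The vertices of $\Delta ^{x}$ correspond to $k$-subsets of $T$, and
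those of $\Delta ^{-x}$ correspond to sets disjoint from $T$. Since the color
classes are intersecting and cover all $k$-sets, $P(G)$ is nonempty and disjoint
from $P(-G)$.

\textbf{Case II.} $|T|\leq k-1$ and $|T^{\prime }|\leq k-1$. Now $\Delta ^{x}$
consists of the points of $\Delta $ that equal $1$ on $T$ and $0$ on
$T^{\prime }$. It has dimension $|U|$. The same description, with $T$ and
$T^{\prime }$ exchanged, applies to $\Delta ^{-x}$. Only the coordinates in $U$
vary on $G$. Hence
\begin{equation*}
\dim G=|U|,\qquad P(G)=C(T,T^{\prime }),\qquad P(-G)=C(T^{\prime },T).
\end{equation*}
Both sets of colors are nonempty, because $n\geq 2k$.

Let $R^{\prime }$ be the $N$-dimensional cross-polytope, with vertices $\pm e_{c}$
for $c\in \lbrack N]$. Let $K(G)$ be the subcomplex of $\partial R^{\prime }$
induced on
\begin{equation*}
\{e_{c}:c\in P(G)\}\cup \{-e_{c}:c\in P(-G)\}.
\end{equation*}
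These complexes are nonempty, they increase with $G$, and $K(-G)=-K(G)$. If
$P(G)\neq P(-G)$, then some vertex of $K(G)$ occurs without its antipode, so
$K(G)$ is a cone. If $P(G)=P(-G)$, then we are in Case II, and $K(G)$ is a sphere
of dimension $|P(G)|-1$.

Suppose that the theorem fails. Then no face satisfies both $P(G)=P(-G)$ and
$|P(G)|=\dim G$. Therefore
\begin{equation}
\widetilde{H}_{d-1}(K(G);\mathbb{F}_{2})=0\qquad \text{for every face }G\text{ of
dimension }d.  \label{e1}
\end{equation}
We define a chain map $f:C_{\ast }(\partial R)\longrightarrow
C_{\ast }(\partial R^{\prime })$ with $f(G)$ supported in $K(G)$, by induction on
$d$. In degree $-1$ it is the identity. Take one face $G$ from each antipodal
pair of $d$-dimensional faces; note that $G\neq -G$. The chain $f(\partial G)$ is
a reduced $(d-1)$-cycle in $K(G)$. By (\ref{e1}), it is the boundary of a
$d$-chain in $K(G)$. Let $f(G)$ be such a chain, and put $f(-G)=\nu f(G)$. The
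resulting map preserves the augmentation and commutes with $\nu $. This
contradicts Lemma \ref{l3}.
\end{proof}

Since $n-|T|-|T^{\prime }|\geq n-2k+2$, Theorem \ref{t2} contains Lov\'{a}sz's
bound. It also contains Theorem \ref{t1} for $k\geq 2$. Indeed, $N=n-2k+2$ forces
$|T|=|T^{\prime }|=k-1$. Every color then occurs on some $T\cup \{u\}$ and on some
$T^{\prime }\cup \{u^{\prime }\}$, and these two sets meet only if
$u=u^{\prime }$.

\subsection{$w$-colorings with $w([n])\leq n+2$}

The next lemma shows that the pair given by Theorem \ref{t2} yields the
conjectured number of colors whenever one of its two sets has size $k-1$.

\begin{lemma}
\label{l4}Let $n\geq 2k$, let $w(j)\geq 1$ for all $j$, and fix a $w$-coloring of
$KG(n,k)$. Let $T,T^{\prime }$ be disjoint sets with $|T|\leq k-1$,
$|T^{\prime }|=k-1$ and $C(T,T^{\prime })\subseteq C(T^{\prime },T)$. Then
$|C(T^{\prime },T)|\geq w([n])-2k+2$.
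\end{lemma}

\begin{proof}
Put $U=[n]\backslash (T\cup T^{\prime })$ and $i=k-|T|\geq 1$. Then
$|U|=n-2k+1+i>i$. For $Y\subseteq U$, let
$D(Y)=\bigcup_{u\in Y}F(T^{\prime }\cup \{u\})$, so that $D(U)=C(T^{\prime },T)$.
Call $Y$ \textit{good} if
\begin{equation*}
|D(Y)|\geq w(T^{\prime })+w(Y)-k+1.
\end{equation*}
Every one-element subset of $U$ is good.

Let $Y$ be good with $|U\backslash Y|\geq i$, and let $X$ be an $i$-subset of
$U\backslash Y$. Each color of $T\cup X$ lies in $C(T,T^{\prime })$, so it occurs
on $T^{\prime }\cup \{u\}$ for some $u\in U$. Two sets of the same color must
meet, so every such $u$ lies in $X$. Hence
\begin{equation}
F(T\cup X)\subseteq D(X)\backslash D(Y).  \label{e2}
\end{equation}
Since $w(T)\geq k-i$, we have $|F(T\cup X)|\geq w(X)-i+1$. If every $u\in X$
satisfied $|D(\{u\})\backslash D(Y)|\leq w(u)-1$, then the right side of
(\ref{e2}) would have at most $w(X)-i$ elements. So $Y\cup \{u\}$ is good for some
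$u\in X$.

By adding elements one at a time, we obtain a good set $Y$ with
$|U\backslash Y|=i$. Applying (\ref{e2}) with $X=U\backslash Y$ gives
\begin{align*}
|D(U)|& \geq |D(Y)|+|F(T\cup X)| \\
& \geq \bigl(w(T^{\prime })+w(Y)-k+1\bigr)+\bigl(w(T)+w(X)-k+1\bigr) \\
& =w([n])-2k+2.\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{t3}Let $n\geq 2k$, let $w(j)\geq 1$ for all $j$, and assume
$w([n])\leq n+2$. In every $w$-coloring of $KG(n,k)$ with fewer than $n$ colors,
at least $w([n])-2k+2$ color classes have more than one member.
\end{theorem}

\begin{proof}
Every $k$-set has a color, so Theorem \ref{t2} provides sets $T,T^{\prime }$. Put
$C=C(T,T^{\prime })=C(T^{\prime },T)$. Each color in $C$ occurs on a set that
contains $T$ and misses $T^{\prime }$, and also on a set that contains
$T^{\prime }$ and misses $T$. These two sets differ, since $T\cup T^{\prime }$ is
nonempty. So it suffices to show that $|C|\geq w([n])-2k+2$.

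If $|T|,|T^{\prime }|\leq k-2$, then
$|C|=n-|T|-|T^{\prime }|\geq n-2k+4\geq w([n])-2k+2$. Otherwise we may assume
$|T^{\prime }|=k-1$, and Lemma \ref{l4} applies.
\end{proof}

For $k\geq 2$, a counterexample to Conjecture \ref{c2} with $w([n])\leq n+2$ would
have at most $n-2k+3<n$ colors. This gives the following consequence.

\begin{corollary}
Conjecture \ref{c2} holds for all $k\geq 2$ and $n\geq 2k$ when the weights are
positive and $w([n])\leq n+2$.
\end{corollary}

\subsection{The multichromatic numbers of $KG(n,4)$}

We need two bounds on intersecting families. Part (i) is the Hilton-Milner
theorem \cite{HM}. Part (ii) is the case $k=4$ of the theorem of Han and
Kohayakawa \cite{HK} on intersecting families that are contained neither in a star
nor in a Hilton-Milner family.

\begin{lemma}
\label{l5}Let $m\geq 9$, and let $\mathcal{F}\subseteq \binom{[m]}{4}$ be
intersecting.\newline
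(i) If each element of $[m]$ is missed by some member of $\mathcal{F}$, then
\begin{equation*}
|\mathcal{F}|\leq \binom{m-1}{3}-\binom{m-5}{3}+1.
\end{equation*}
(ii) If each element of $[m]$ is missed by at least two members of $\mathcal{F}$,
then
\begin{equation*}
|\mathcal{F}|\leq \binom{m-1}{3}-\binom{m-5}{3}-\binom{m-6}{2}+2.
\end{equation*}
\end{lemma}

The bound in (ii) equals $\binom{m-1}{3}-L(m)$, where
\begin{equation*}
L(m)=\binom{m-4}{3}-(m-4)=\frac{(m-3)(m-4)(m-8)}{6}.
\end{equation*}
We also put
\begin{equation*}
B(m)=3\binom{m}{4}-7\binom{m-1}{3}=\frac{(m-1)(m-2)(m-3)(3m-28)}{24}.
\end{equation*}

Removing color classes with a common element and counting the others by the
Hilton-Milner theorem is an established method for this problem; see
\cite{CGJ,Stahl98,HX}. It accounts for Steps 1 and 2 below. Steps 3 and 4 reduce
the cases that it leaves open to Theorem \ref{t3}.

\begin{theorem}
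\label{t4}For $n\geq 8$ and $w:[n]\longrightarrow \mathbb{Z}$, every $w$-coloring
of $KG(n,4)$ has at least $w([n])-6$ colors.
\end{theorem}

\begin{proof}
Take a counterexample $\mathcal{F}_{1},\ldots ,\mathcal{F}_{N}$ with $n$ minimal
and, subject to this, with $N$ minimal. Put $W=w([n])$, so that $N\leq W-7$.

\medskip
\textbf{Step 1.} \textit{We have $n\geq 9$, all weights are positive, and each
element of $[n]$ is missed by some member of each color class.}

If $n=8$, two complementary $4$-sets together have at least $W-6$ colors. So
$n\geq 9$. If $w(j)\leq 0$, restricting the coloring to $[n]\backslash \{j\}$ gives
a counterexample with smaller $n$. If all members of $\mathcal{F}_{c}$ contain
$j$, deleting $\mathcal{F}_{c}$ and lowering $w(j)$ by one gives a counterexample
with smaller $N$.

\medskip
\textbf{Step 2.} \textit{We have $N<n$. Moreover, if $W\geq n+3$, then $n\leq 30$.}

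Count the pairs $(A,c)$ with $A\in \mathcal{F}_{c}$. By Lemma \ref{l5}(i),
\begin{equation*}
W\binom{n-1}{3}-3\binom{n}{4}\leq (W-7)\left( \binom{n-1}{3}-\binom{n-5}{3}
+1\right) ,
\end{equation*}
which is the same as
\begin{equation}
(W-7)\left( \binom{n-5}{3}-1\right) \leq B(n).  \label{e3}
\end{equation}
As $B(9)<0$, this forces $n\geq 10$. Expanding gives the identities
\begin{align*}
24\left[ n\left( \tbinom{n-5}{3}-1\right) -B(n)\right]
& =n^{2}(n-13)^{2}+58n^{2}-538n-168, \\
24\left[ (n-4)\left( \tbinom{n-5}{3}-1\right) -B(n)\right]
& =n^{2}(n-21)^{2}+74n^{2}-2250n+3288.
\end{align*}
The first expression is positive for $n\geq 10$, so (\ref{e3}) gives
$N\leq W-7<n$. The second is positive for $n\geq 31$, and for such $n$ inequality
(\ref{e3}) gives $W-7<n-4$.

\medskip
Call a color class \textit{special} if some element $j$ is missed by exactly one
of its members. For each special class, fix one such $j$ as its \textit{center},
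and call the member that misses $j$ its \textit{exceptional set}. The other
classes are \textit{ordinary}. By Step 1, each element of $[n]$ is missed by at
least two members of each ordinary class.

Let $h_{j}$ be the number of special classes with center $j$. Let
$h=\sum_{j}h_{j}$, and let $g=N-h$ be the number of ordinary classes. Define
\begin{equation*}
w^{\prime }(j)=w(j)-h_{j},\qquad v(j)=\max \{w^{\prime }(j),1\}.
\end{equation*}
Then $w^{\prime }([n])=W-h\geq g+7$, and $0\leq w(j)-v(j)\leq h_{j}$ for all $j$.

\medskip
\textbf{Step 3.} \textit{We have $v([n])\leq n+2$.}

Suppose that $v([n])\geq n+3$. Then $W\geq n+3$, and Step 2 gives
\begin{equation}
h\leq N\leq 29.  \label{e4}
\end{equation}
Let $V_{0}=\{j:w^{\prime }(j)\geq 1\}$. Then
$w^{\prime }(V_{0})-|V_{0}|=v([n])-n\geq 3$. Choose $V\supseteq V_{0}$ of size
$m=\max \{|V_{0}|,8\}$, and put $W^{\prime }=w^{\prime }(V)$. Since
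$w^{\prime }\leq 0$ outside $V$, we have
$W^{\prime }\geq w^{\prime }([n])\geq g+7$.

We claim that each ordinary class $\mathcal{F}$ has at most
$\binom{m-1}{3}-L(m)$ members inside $V$. For $m=8$ this bound is $35$, and it
holds because $\mathcal{F}$ contains at most one set from each complementary pair.
Let $m\geq 9$. If each element of $V$ is missed by at least two members of
$\mathcal{F}\cap \binom{V}{4}$, the claim is Lemma \ref{l5}(ii). Otherwise some
$j\in V$ is missed by at most one of these members. As $\mathcal{F}$ is ordinary,
it then has a member $S$ with $j\notin S$ and $S\not\subseteq V$. Every member of
$\mathcal{F}\cap \binom{V}{4}$ meets $S\cap V$, which has at most three elements
and does not contain $j$. Counting the members that contain $j$, and the one
possible member that does not, we get
\begin{equation*}
\left\vert \mathcal{F}\cap \tbinom{V}{4}\right\vert
\leq \binom{m-1}{3}-\binom{m-4}{3}+1\leq \binom{m-1}{3}-L(m).
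\end{equation*}
This proves the claim.

Let $e(A)$ be the number of special classes with exceptional set $A$. A $4$-set $A$
lies in at most $e(A)+\sum_{j\in A}h_{j}$ special classes. Hence it lies in at
least $w^{\prime }(A)-3-e(A)$ ordinary classes. Sum this over $A\in \binom{V}{4}$.
Using $\sum_{A}e(A)\leq h$, the claim, and $g\leq W^{\prime }-7$, we obtain
\begin{equation*}
W^{\prime }\binom{m-1}{3}-3\binom{m}{4}-h
\leq (W^{\prime }-7)\left( \binom{m-1}{3}-L(m)\right) ,
\end{equation*}
that is,
\begin{equation*}
h\geq (W^{\prime }-7)L(m)-B(m).
\end{equation*}
For $m=8$, the right side equals $35$. For $m\geq 9$, we have $V=V_{0}$, so
$W^{\prime }\geq m+3$ and
\begin{equation*}
h\geq (m-4)L(m)-B(m)=\frac{(m-3)\bigl((m-5)(m-10)(m-12)+144\bigr)}{24}.
\end{equation*}
For integers $m\geq 9$, the product $(m-5)(m-10)(m-12)$ is negative only at
$m=11$, where it equals $-6$. Thus $h\geq 6\cdot 138/24>34$. In both cases we
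contradict (\ref{e4}).

\medskip
\textbf{Step 4.} \textit{Reduction to Theorem \ref{t3}.}

For each $j$, select $w(j)-v(j)$ special classes with center $j$. Replace each
selected class by the family whose only member is its exceptional set. A $4$-set
$A$ loses only colors whose center lies in $A$, so it loses at most $w(A)-v(A)$
colors. The result is therefore a $v$-coloring of $KG(n,4)$.

This coloring has $N<n$ colors by Step 2. Its weights are positive, and their total
is at most $n+2$ by Step 3. By Theorem \ref{t3}, at least $v([n])-6$ of its classes
have more than one member. However, the number of classes that were not replaced is
\begin{equation*}
N-\bigl(W-v([n])\bigr)\leq v([n])-7.
\end{equation*}
This contradiction proves the theorem.
\end{proof}

Theorem \ref{t4} is Conjecture \ref{c2} for $k=4$. By Lemma \ref{l2}, we obtain our
main result.

\begin{theorem}
\label{t5}For all $n\geq 8$, $q\geq 1$ and $0\leq r\leq 3$,
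\begin{equation*}
\chi _{4q-r}(KG(n,4))=qn-2r.
\end{equation*}
\end{theorem}

In particular, $\chi _{45}(KG(11,4))=126$, which answers the question in \cite{HX}.
The case $n=10$ gives a new proof of the theorem of \cite{KMMOZ}. Together with the
cases $k\leq 3$ of Conjecture \ref{c1}, Theorem \ref{t5} yields the following
classification.

\begin{corollary}
Let $k\leq 4$, $n\geq 2k$ and $N\geq 2m\geq 2$. There is a homomorphism from
$KG(n,k)$ to $KG(N,m)$ if and only if
\begin{equation*}
N\geq 2m+\left\lceil \frac{m}{k}\right\rceil (n-2k).
\end{equation*}
\end{corollary}

We have not proved Conjecture \ref{c1} for any $k\geq 5$. Theorems \ref{t2} and
\ref{t3} hold for all $k$, but the counting in Step 2 no longer forces a minimal
counterexample to have fewer than $n$ colors. For $k=5$ and $n=12$, it allows
$N=14$.

\end{document}
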